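\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recall}[theorem]{Recall}
\newtheorem{num}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\Qpb}{\overline{\mathbf Q}_p}
\newcommand{\LL}{\mathbb L}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\KK}{\mathbb K}
\newcommand{\sG}{\mathscr G}
\newcommand{\sT}{\mathscr T}
\newcommand{\sO}{\mathscr O}
\newcommand{\dR}{\mathrm{dR}}
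\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MTM}{\operatorname{MTM}}

\begin{document}
\title[The $p$-adic and complex Riemann--Hilbert correspondences]{On the comparison of the $p$-adic and complex Riemann--Hilbert correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao, Lan, Liu and Zhu conjectured that the $p$-adic and the complex Riemann--Hilbert correspondences agree on geometric $p$-adic local systems over number fields. They proved this for automorphic local systems on Shimura varieties. We prove it for all unipotent geometric local systems on rationally connected varieties, and for all geometric local systems on tori. On the powers of an abelian variety, we show that it is equivalent to the Mumford--Tate conjecture. This settles it for abelian varieties with complex multiplication and for those of dimension at most three. None of the local systems is assumed to come from geometry.

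We also show that the conjecture for open subsets of the projective line implies that every $p$-adic Tate class on a smooth projective variety is a linear combination of Hodge classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety over $\Qb\subset\C$, and fix an isomorphism $\iota:\Qpb\simeq\C$. Following Liu and Zhu \cite{LZ}, a $\Qp$-local system $\LL$ on a model of $X$ over a number field is called \emph{geometric} if its stalks are geometric Galois representations in the sense of Fontaine and Mazur. Such an $\LL$ gives rise to two complex local systems on $X(\C)$. The first is
$$B(\LL):=\LL\otimes_{\Qp,\iota}\C.$$
For the second, apply the $p$-adic Riemann--Hilbert functor $D$ of \cite{LZ}, \cite{DLLZ}. It produces a regular connection on $X_{\Qpb}$, whose complex solutions form the local system
$$R(\LL):=\big(D(\LL)\otimes_{\Qpb,\iota}\C\big)^{\mathrm{an},\nabla=0}.$$
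Diao, Lan, Liu and Zhu conjectured that the tensor functors $B$ and $R$ are canonically isomorphic \cite[Conj.~1.4]{DLLZ}. They proved this for the automorphic local systems on Shimura varieties \cite[Thm.~1.5]{DLLZ}.

The full cohomology of a smooth projective family satisfies $B(\LL)\simeq R(\LL)$, by the comparison theorem of Scholze \cite{Sc}. That argument does not apply to subquotients or extensions, since they need not be defined by algebraic cycles. In this paper we treat extensions.

We make the word ``canonically'' precise as follows. When $X$ is a point, $B$ and $R$ are two fiber functors on the category of geometric Galois representations. We call a tensor isomorphism $\varphi$ between them a \emph{period isomorphism}. We say that $\LL$ is \emph{$\varphi$-adapted} if there is an isomorphism $B(\LL)\simeq R(\LL)$ whose stalk at every $x\in X(\Qb)$ is $\varphi(\LL_x)$. This isomorphism is then unique, functorial, and compatible with tensor products and pullbacks. By the \emph{weak form} of the conjecture for $\LL$ we mean the mere existence of an isomorphism $B(\LL)\simeq R(\LL)$.

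A smooth variety will be called rationally connected if it has a smooth projective rationally connected compactification.

\begin{thmA}
For every $\iota$, there is a period isomorphism $\varphi$, extending the classical one on mixed Tate motives, with the following property. Every geometric local system that becomes unipotent on a rationally connected finite \'etale cover is $\varphi$-adapted. In particular, every geometric local system on a torus is $\varphi$-adapted.
\end{thmA}

This covers all unipotent geometric local systems on punctured lines, on complements of hypersurfaces in projective spaces, and on the moduli spaces $M_{0,n}$. Their stalks may be arbitrary geometric representations.

For abelian varieties we determine the exact content of the conjecture.

\begin{thmB}
Let $A$ be an abelian variety over $\Qb$. The following are equivalent.
\begin{enumerate}
\item The Mumford--Tate conjecture holds for $A$ at the prime $p$.
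\item For every $\iota$, there is a period isomorphism $\varphi$ such that all geometric local systems on all powers of $A$ are $\varphi$-adapted.
\item For every $\iota$, the weak form holds for all unipotent geometric local systems on all powers of $A$.
\end{enumerate}
\end{thmB}

Thus (2) holds unconditionally if $A$ has complex multiplication \cite{Po}, is a product of elliptic curves, or has dimension at most $3$ (see \cite{Lo}).

We do not prove the conjecture in general. Nor do we discuss its supplement on variations of Hodge structure. Our last result shows that a general proof, even on the projective line, would settle classical open problems.

\begin{thmC}
Assume that, for every $\iota$, the weak form holds for all geometric local systems on open subsets of $\mathbb P^1_{\Qb}$. Then, for every smooth projective variety $Y$ over $\Qb$, every Tate class in $H^{2m}(Y,\Qp(m))$ is a $\Qp$-linear combination of Hodge classes. In particular, the Mumford--Tate conjecture at $p$ holds for all abelian varieties over number fields.
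\end{thmC}

The proofs of the positive statements have two steps. First, the Betti--de Rham comparison for a class of motives extends to a period isomorphism once the Galois group is Zariski dense in the corresponding motivic group. Second, every unipotent local system is a quotient of the local system of paths tensored with a constant one. Hence it suffices to compare the realizations of the motivic path space of Deligne and Goncharov \cite{De3}, \cite{DG}. The density statement for mixed Tate motives is a known consequence of Soul\'e's theorem; compare \cite{HM}. For the $p$-adic Hodge theory of path spaces see \cite{Ol}, \cite{AIK}, \cite{DN}. For abelian varieties we use the theorem of Blasius and Wintenberger \cite{Bl}, as is done in \cite{DLLZ}.

For the converse statements, we encode a Tate class in the isomorphism class of a non-semisimple local system, and then let $\iota$ vary. In Theorem C this local system is the topological part of the normal function of a Lefschetz pencil. Petrov \cite{Pe} encodes Galois representations in local systems on the line for a different purpose.

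\subsubsection{Notation}
Varieties are defined over $\Qb\subset\C$. The isomorphism $\iota$ determines the embedding $\iota^{-1}:\Qb\to\Qpb$. All $p$-adic Hodge theory is taken at this place, so that $X_{\Qpb}\otimes_\iota\C=X_\C$. We identify $H^*_{\text{\'et}}(X,\Qp)$ with $H^*(X(\C),\Q)\otimes\Qp$. A Tate class is a class fixed by an open subgroup of the Galois group. The word unipotent always refers to the geometric monodromy.

\section{Period isomorphisms and adapted local systems}

\subsection{Period isomorphisms}

\begin{num}
Let $\sG$ be the colimit, over all number fields $E\subset\Qb$, of the categories of $\Qp$-representations of $\operatorname{Gal}(\Qb/E)$ that are unramified almost everywhere and de Rham above $p$. It is a neutral Tannakian category over $\Qp$. For $V\in\sG$, put
$$D(V):=\bigcup_K(V\otimes_{\Qp}\mathbf B_{\dR})^{\operatorname{Gal}(\Qpb/K)},$$
where $K$ runs over the sufficiently large finite extensions of $\Qp$. This is a filtered $\Qpb$-vector space. We obtain two fiber functors over $\C$:
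$$\omega_B(V):=V\otimes_\iota\C,\qquad \omega_{\dR}(V):=D(V)\otimes_\iota\C.$$
A Tannakian subcategory of $\sG$ will mean a full subcategory stable under sums, tensor products, duals and subquotients.
\end{num}

\begin{definition}
A \emph{period isomorphism} on a Tannakian subcategory $\sT\subset\sG$ is a tensor isomorphism $\omega_B|_\sT\simeq\omega_{\dR}|_\sT$. If $\sT$ is not mentioned, it is $\sG$.
\end{definition}

\begin{lemma}\label{extend}
Every period isomorphism on a Tannakian subcategory extends to $\sG$.
\end{lemma}
\begin{proof}
By Zorn's lemma, it suffices to extend from $\sT$ to the subcategory $\sT'$ generated by $\sT$ and one object $V$. The homomorphism from the Tannakian group of $\sT'$ to that of $\sT$ is faithfully flat. Its kernel $N$ is a closed subgroup of $\mathrm{GL}(V)$. The extensions of the given isomorphism therefore form a torsor under the algebraic group $N_\C$, and such a torsor has a complex point.
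\end{proof}

\subsection{Adapted local systems}

\begin{recall}\label{recall}
For a smooth variety $X$, let $\Loc(X)$ be the colimit of the categories of geometric local systems on the models of $X$ over number fields. Its objects are de Rham local systems by \cite{LZ}. We use the following results of \cite[\S\S7--8]{Sc}, \cite{LZ} and \cite[Thm.~1.1, \S4.1]{DLLZ}.
\begin{enumerate}
\item There is an exact tensor functor $D$ from $\Loc(X)$ to algebraic vector bundles on $X_{\Qpb}$ with a regular integrable connection and a filtration by subbundles satisfying Griffiths transversality. It commutes with pullbacks, and over a point it is the functor defined above. The analytification of $D(\LL)$ is the direct image of the pro-\'etale sheaf $\LL\otimes\sO\mathbb B_{\dR}$.
\item The representation $H^i(X,\LL)$ is de Rham, and there is a filtered isomorphism
$$D(H^i(X,\LL))\simeq H^i_{\dR}(X_{\Qpb},D(\LL)).$$
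It is functorial and compatible with connecting maps. The filtration on the right comes from a filtration, extending the given one, on the logarithmic extension of $D(\LL)$ with exponents in $[0,1)$.
\item If $f:Y\to X$ is smooth and projective, then $D(R^if_*\Qp)$ is the Gauss--Manin connection with its Hodge filtration.
\end{enumerate}
We also use the comparison theorems for mixed motives of D\'eglise and Nizio\l{} \cite[\S4]{DN}. By these, the $p$-adic realizations of Voevodsky motives, of the cohomology of pairs of varieties, and of truncated path spaces are de Rham. Being unramified almost everywhere, they belong to $\sG$.
\end{recall}

By (1), the stalks of $B(\LL)$ and $R(\LL)$ at $x\in X(\Qb)$ are $\omega_B(\LL_x)$ and $\omega_{\dR}(\LL_x)$.

\begin{definition}
Let $\varphi$ be a period isomorphism and let $X$ be connected. We say that $\LL\in\Loc(X)$ is \emph{adapted at $x$} if $\varphi(\LL_x)$ commutes with the actions of $\pi_1(X(\C),x)$. It then extends uniquely to an isomorphism
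$$\beta_\LL:B(\LL)\xrightarrow{\sim}R(\LL).$$
We say that $\LL$ is \emph{adapted}, or $\varphi$-adapted, if moreover $\beta_{\LL,y}=\varphi(\LL_y)$ for all $y\in X(\Qb)$.
\end{definition}

\begin{lemma}\label{formal}
\begin{enumerate}
\item Constant local systems are adapted. Both notions are stable under sums, tensor products, duals and subquotients. On the resulting categories, $\beta$ is an isomorphism of tensor functors.
\item Pullbacks of adapted local systems are adapted.
\item If $f:X'\to X$ is finite \'etale and surjective, and $f^*\LL$ is adapted, then $\LL$ is adapted.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims hold because $B$ and $R$ are exact tensor functors commuting with pullbacks, and $\varphi$ is a natural tensor transformation. For the third, the two pullbacks of $\beta_{f^*\LL}$ to $X'\times_XX'$ agree at every $\Qb$-point. Hence they are equal, and $\beta_{f^*\LL}$ descends to $X$.
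\end{proof}

\subsection{Unipotent local systems}

\begin{num}
Let $X$ be connected and $x\in X(\Qb)$. Let $I$ be the augmentation ideal of $\Qp[\pi_1(X(\C),x)]$. We write $\UU_n\in\Loc(X)$ for the local system of truncated paths, with stalks
$$\UU_{n,y}=\Qp[\pi_1(X(\C);x,y)]/I^{n+1}.$$
Its arithmetic structure comes from the Galois action on \'etale paths.
\end{num}

\begin{lemma}\label{universal}
If all $\UU_n$ are adapted (resp.\ adapted at $x$), then so is every unipotent $\LL\in\Loc(X)$.
\end{lemma}
\begin{proof}
For large $n$, parallel transport $\gamma\otimes v\mapsto\gamma v$ is a surjection $\UU_n\otimes\LL_x\to\LL$ in $\Loc(X)$, where $\LL_x$ is viewed as a constant local system. Apply Lemma \ref{formal}.
\end{proof}

\begin{lemma}\label{quasi}
Let $X$ be a torus or an abelian variety, and $\LL\in\Loc(X)$. Then $[N]^*\LL$ is unipotent for some $N\geq1$.
\end{lemma}
\begin{proof}
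The geometric \'etale fundamental group is abelian. The finitely many characters occurring in $\LL\otimes\Qpb$ are permuted by the Galois group, so they are fixed by an open subgroup. The $p$-adic logarithm of such a character is a Tate class in $H^1(X,\Qp)\otimes\Qpb$. It vanishes, since $H^1$ is pure of weight $2$ or $1$. Thus the characters have finite order.
\end{proof}

\section{Rationally connected varieties}

\subsection{The period isomorphism of mixed Tate motives}

\begin{num}
Let $\MTM$ be the colimit of the categories of mixed Tate motives over number fields \cite[\S\S1--2]{DG}. It has the graded fiber functor
$$\omega(M)=\bigoplus_n\Hom(\Q(n),\gr^W_{-2n}M).$$
Its Tannakian group is an extension of $\mathbb G_m$ by a pro-unipotent group, and $\operatorname{Ext}^1(\Q(0),\Q(n))=K_{2n-1}(\Qb)\otimes\Q$ for $n\geq1$. Write $M_B$, $M_{\dR}$ and $M_p=M_B\otimes\Qp\in\sG$ for the realizations of $M$. Let $\sG_T$ be the Tannakian subcategory generated by the $M_p$.
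\end{num}

\begin{lemma}\label{dense}
Let $G$ be the Tannakian group of $\MTM$ for the Betti realization. The Tannakian group of $\sG_T$ is $G_{\Qp}$.
\end{lemma}
\begin{proof}
It is a closed subgroup $H\subset G_{\Qp}$. It surjects onto $\mathbb G_m$, because the cyclotomic character has infinite order. Choose a lift of $\mathbb G_m$ to $H$. This grades the Lie algebra $\mathfrak u$ of the unipotent radical of $G_{\Qp}$, and $\mathfrak u\cap\operatorname{Lie}H$ is a closed graded subalgebra.

If this subalgebra were proper, it would be killed by a nonzero homogeneous continuous linear form on $\mathfrak u^{\mathrm{ab}}$. Such a form is a nonzero element of $K_{2n-1}(\Qb)\otimes\Qp$ whose class in $H^1(E,\Qp(n))$ vanishes for a large number field $E$. But
$$K_{2n-1}(E)\otimes\Qp\to H^1(E,\Qp(n))$$
is injective, by Kummer theory for $n=1$ and by Soul\'e's theorem \cite{So} for $n\geq2$.
\end{proof}

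\begin{construction}\label{phi}
The Hodge filtration of $M_{\dR}$ splits the weight filtration, so $M_{\dR}=\omega(M)\otimes\Qb$. The functor $D$ is strictly exact and $D(\Qp(n))$ has its only jump in degree $-n$. Hence we have likewise
\begin{equation}\label{split}
D(M_p)=\bigoplus_n\Fil^{-n}\cap W_{-2n}=\bigoplus_nD(\gr^W_{-2n}M_p)=\omega(M)\otimes\Qpb.
\end{equation}
For the last identification we use the basis $e=-t^{-1}\varepsilon$ of $D(\Qp(1))$, where $\varepsilon=(\exp(2\pi i/p^n))_n$ and $t=\log[\varepsilon]$. These identifications are compatible with tensor products. The Betti--de Rham comparison now gives a tensor isomorphism
$$\omega_B(M_p)=M_B\otimes\C\xrightarrow{\sim}M_{\dR}\otimes\C=\omega(M)\otimes\C=\omega_{\dR}(M_p).$$
The period isomorphisms on $\sG_T$ form a torsor under $H_\C$, which maps equivariantly to the $G_\C$-torsor of tensor isomorphisms between these two functors on $\MTM$. By Lemma \ref{dense} the two torsors coincide. So we have defined a period isomorphism on $\sG_T$. By Lemma \ref{extend} it extends to a period isomorphism $\varphi$ on $\sG$, which we fix for the rest of this section.
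\end{construction}

\subsection{The punctured line}

\begin{num}\label{chen}
Let $X=\mathbb A^1\setminus S$, with $S$ finite, and let $x\in X(\Qb)$. Let $Q_n$ be the quotient of the free algebra $\Q\langle e_s\rangle_{s\in S}$ by the words of length $>n$. On $Q_n\otimes\sO_X$ consider the connection
$$\nabla_n=d-\sum_{s\in S}e_s\frac{dz}{z-s},$$
where $e_s$ acts by left multiplication.

By \cite[\S4]{DG} (see also \cite[\S12]{De3}), for $y\in X(\Qb)$ the stalk $\UU_{n,y}$ is the realization of a motive $U_n(x,y)\in\MTM$. Its weight filtration is the $I$-adic filtration, and $\omega(U_n(x,y))=Q_n$. Its Betti--de Rham comparison sends a path to the parallel transport of $1\in Q_n$ along that path for $\nabla_n$.
\end{num}

\begin{proposition}\label{KZ}
There is an isomorphism $D(\UU_n)\simeq(Q_n\otimes\sO_{X_{\Qpb}},\nabla_n)$ whose fiber at every $y\in X(\Qb)$ is the identification \eqref{split} for $U_n(x,y)$.
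\end{proposition}
\begin{proof}
The $I$-adic filtration is a filtration $W$ of $\UU_n$ by local subsystems. Its graded pieces are the constant local systems $(\Qp(1)^S)^{\otimes k}$, for $0\leq k\leq n$. On every fiber of $D(\UU_n)$ the filtrations $\Fil$ and $W$ are opposite. Therefore
$$D(\UU_n)=\bigoplus_k\Fil^{-k}\cap W_{-2k}=Q_n\otimes\sO,$$
and this trivialization has the required fibers.

The connection preserves $W$, is trivial on $\gr^W$, and satisfies Griffiths transversality. So it has the form $d+\theta$, where $\theta$ raises the length of words by exactly one. Composition of paths $\UU_n\otimes\UU_{n,x}\to\UU_n$ is a morphism of local systems. Hence $\theta$ commutes with right multiplication by $Q_n$, and is left multiplication by $\theta(1)$. This element can be computed in $\UU_1$.

First consider the local system $\KK=\UU_1$ of the pointed curve $(\mathbb G_m,1)$. A compatible system $z^\flat$ of $p$-power roots of $z$ determines a pro-$p$ path from $1$ to $z$. This gives a pro-\'etale local section $\langle z^\flat\rangle$ of $\KK$, with $\langle\varepsilon z^\flat\rangle=\langle z^\flat\rangle+\varepsilon$. Put
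$$v=\langle z^\flat\rangle+\log\big([z^\flat]/z\big)\,e\ \in\ \Fil^0(\KK\otimes\sO\mathbb B_{\dR}).$$
Since $te=-\varepsilon$, this section does not depend on $z^\flat$. So it is the section of $\Fil^0D(\KK)$ lifting $1$. The connection kills $[z^\flat]$, whence $\nabla v=-e\,dz/z$.

For $s\in S$, the pointed map $u_s=(z-s)/(x-s):X\to\mathbb G_m$ induces a morphism $\UU_1\to u_s^*\KK$. It is the identity in weight $0$ and the projection onto the factor indexed by $s$ in weight $-2$. It follows that $\theta(1)=-\sum_se_s\,du_s/u_s$, as claimed.
\end{proof}

\begin{corollary}\label{line}
Every unipotent geometric local system on an open subset of $\mathbb P^1$ is $\varphi$-adapted.
\end{corollary}
\begin{proof}
On $\mathbb P^1$ itself all local systems are constant, so we may take $X$ as in \ref{chen}. By Proposition \ref{KZ}, $R(\UU_n)$ is the sheaf of horizontal sections of $\nabla_n$. Sending a path to the parallel transport of $1$ defines an isomorphism $B(\UU_n)\simeq R(\UU_n)$. By \ref{chen} and Construction \ref{phi}, its stalk at every $y\in X(\Qb)$ is $\varphi(\UU_{n,y})$. We conclude by Lemma \ref{universal}.
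\end{proof}

\subsection{Proof of Theorem A}
By Lemma \ref{formal}(3), we may assume that $X$ is rationally connected and that $\LL$ is unipotent. Then $R(\LL)$ is unipotent too, since $\LL$ is an iterated extension of constant local systems.

Fix $x\in X(\Qb)$. By Koll\'ar's theorem \cite{Ko}, there is a pointed morphism $g:(C,c)\to(X,x)$, with $C$ open in $\mathbb P^1$, which is surjective on \'etale fundamental groups. It is surjective on $H_1(-,\Q)$, and hence on the unipotent completions of the topological fundamental groups. By Corollary \ref{line}, $\varphi(\LL_x)$ commutes with $\pi_1(C(\C),c)$. Both monodromy representations factor through the unipotent completion, so $\LL$ is adapted at $x$.

Now let $y\in X(\Qb)$. Choose a morphism $h:C'\to X$, with $C'$ open in $\mathbb P^1$, whose image contains $x$ and $y$. The isomorphisms $h^*\beta_\LL$ and $\beta_{h^*\LL}$ agree at a point above $x$, so they are equal. At a point above $y$ this gives $\beta_{\LL,y}=\varphi(\LL_y)$. Thus $\LL$ is adapted.

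The statement on tori follows from Lemma \ref{quasi}. \qed

\section{Abelian varieties}

\subsection{The local systems of paths}

\begin{num}
Let $A$ be an abelian variety, with base point $0$, and let $V=H_1(A,\Qp)$. Dualizing the two comparison isomorphisms for $H^1$, we obtain
$$P:H_1(A(\C),\C)\xrightarrow{\sim}H_1^{\dR}(A)\otimes\C,\qquad
J:H_1^{\dR}(A)\otimes\Qpb\xrightarrow{\sim}D(V).$$
Their composition
$$\Pi_A=(J\otimes_\iota\C)\circ P:\ \omega_B(V)\xrightarrow{\sim}\omega_{\dR}(V)$$
identifies the classical Hodge filtration with the filtration of $D(V)$. By functoriality, $\Pi_{A^k}=\Pi_A^{\oplus k}$.

Let $G_p$ be the identity component of the Zariski closure of the Galois image in $\mathrm{GL}(V)$. It is the Tannakian group of the subcategory of $\sG$ generated by $V$. It is reductive \cite{Fa}, and it is contained in the Mumford--Tate group \cite{De2}. A reductive subgroup of $\mathrm{GL}(V)$ is determined by its invariants in the spaces $V^{\otimes a}\otimes V^{\vee\otimes b}$ \cite[Prop.~3.1]{De2}. By weights, $G_p$ has nonzero invariants only for $a=b$. Also $V^\vee\simeq V(-1)$ by a polarization. So the Mumford--Tate conjecture for $A$ at $p$ is equivalent to:
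\begin{equation}\label{MT}
\text{for all $m$, every Tate class in $V^{\otimes2m}(-m)$ is a $\Qp$-linear combination of Hodge classes.}
\end{equation}
\end{num}

\begin{lemma}\label{log}
There is a sign $\delta$, independent of $A$, with the following property. Identify $\UU_{n,0}$ with $\Sym V/\Sym^{>n}V$ by $\gamma\mapsto\exp(\gamma)$. Then $\gamma\in\pi_1(A(\C),0)$ acts on $B(\UU_n)_0$ by multiplication by $\exp(\gamma)$, and on $R(\UU_n)_0$ by multiplication by $\exp(\delta\Pi_A\gamma)$.
\end{lemma}
\begin{proof}
The claim for $B$ is clear. The local system $\UU_1$ is the extension of $\Qp$ by $V$ whose class in $H^1(A,\Qp)\otimes V$ is the identity. By \ref{recall}(2), the class of $D(\UU_1)$ in $H^1_{\dR}(A)\otimes D(V)$ is $J$. So the class of $R(\UU_1)$ in $\Hom(\pi_1,\omega_{\dR}(V))$ is $\Pi_A$, up to a sign which depends only on conventions. This is the claim for $n=1$. The general case follows from the isomorphism $\UU_n\simeq\Sym^n\UU_1$ which sends a path to its $n$-th symmetric power.
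\end{proof}

\begin{lemma}\label{rational}
Let $H$ be a $\Q$-Hodge structure of weight $0$, and $\xi\in H\otimes\Qp$. Suppose that $\iota(\xi)\in\Fil^0H_\C$ for every isomorphism $\iota:\Qpb\simeq\C$. Then $\xi$ is a $\Qp$-linear combination of Hodge classes.
\end{lemma}
\begin{proof}
The span of all the $\iota(\xi)$ is stable under $\operatorname{Aut}(\C)$. Hence it equals $H'\otimes\C$ for a $\Q$-subspace $H'\subset H$. We have $H'\subset H\cap\Fil^0$ and $\xi\in H'\otimes\Qp$.
\end{proof}

\subsection{Proof of Theorem B}
The implication (2)$\Rightarrow$(3) is clear.

\subsubsection{(1) implies (2)}
We first show that $\delta\Pi_A$ comes from a period isomorphism on the subcategory generated by $V$. Since $G_p$ is reductive, we must check that $\delta\Pi_A$ sends $\omega_B(\xi)$ to $\omega_{\dR}(\xi)$ for every Tate class $\xi\in V^{\otimes a}\otimes V^{\vee\otimes a}$. The sign acts trivially on this space. By (1) and linearity, we may assume that $\xi$ is a Hodge class.

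In that case $P(\xi)$ is defined over $\Qb$ \cite{De2}, and $J(P(\xi))=\xi$ by the theorem of Blasius and Wintenberger \cite{Bl}. That theorem does hold for the comparison isomorphism used here. Indeed, this isomorphism is compatible with K\"unneth products, Poincar\'e duality and cycle classes \cite[\S3]{BS}. Hence it is compatible with motivated classes, and Hodge classes on abelian varieties are motivated \cite[Thm.~0.6.2]{An}.

By Lemma \ref{extend}, there is a period isomorphism $\varphi$ with $\varphi(V)=\delta\Pi_A$. Let $X=A^k$. By Lemma \ref{log}, the local systems $\UU_n$ of $X$ are adapted at $0$. By Lemma \ref{universal}, so is every unipotent $\LL\in\Loc(X)$.

It remains to choose $\varphi$ so that these local systems are adapted at all points at once. For $y\in A(\Qb)$, write $T_y$ for the stalk at $y$ of the local system $\UU_1$ of $A$. It is an extension of $\Qp$ by $V$, whose class is the Kummer class of $y$. The stalk of $\beta_{\UU_1}$ at $y$ is an isomorphism
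$$b_y:\omega_B(T_y)\xrightarrow{\sim}\omega_{\dR}(T_y)$$
which induces $\delta\Pi_A$ on $V$ and the identity on $\Qp$. It depends only on $\varphi(V)$.

The pullback of $\UU_1$ under the addition $A\times A\to A$ is the Baer sum of its pullbacks under the two projections. All these local systems are adapted at $0$, so $\beta$ respects this identification. Thus $(T_{y+y'},b_{y+y'})$ is the Baer sum of $(T_y,b_y)$ and $(T_{y'},b_{y'})$. The same holds with $\varphi(T_y)$ in place of $b_y$. Consequently
$$y\longmapsto b_y-\varphi(T_y)\in\omega_{\dR}(V)$$
is a homomorphism on $A(\Qb)$. We want it to vanish.

Put $\Delta=\operatorname{End}(A)\otimes\Q$. An isogeny $f$ of $A$ induces a morphism $\UU_1\to f^*\UU_1$. Since isogenies span $\Delta$, our homomorphism is a $\Delta$-linear map
$$\kappa:A(\Qb)\otimes\Q\to\omega_{\dR}(V).$$
Let $\sT$ be the subcategory generated by all the $T_y$, and let $N$ be the kernel of the map from its Tannakian group to $G_p$. The action on the $T_y$ embeds $N$ into the pro-vector group $\Hom_\Delta(A(\Qb)\otimes\Q,V)$.

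We claim that this embedding is an isomorphism; the argument is the Kummer theory of Bashmakov and Ribet \cite{Ri}. The image is stable under $G_p$. By \cite{Fa}, $V$ is semisimple and $\operatorname{End}_{G_p}V=\Delta\otimes\Qp$. So every continuous $G_p$-linear map from $\Hom_\Delta(A(\Qb)\otimes\Q,V)$ to $V$ is evaluation at an element of $A(\Qb)\otimes\Qp$. If the image of $N$ were proper, it would be killed by evaluation at some element $y\neq0$. The corresponding extension of $\Qp$ by $V$ would be a representation of the reductive group $G_p$, hence split. This contradicts the injectivity of the Kummer maps $A(E)\otimes\Qp\to H^1(E,V)$, which follows from the Mordell--Weil theorem.

The period isomorphisms on $\sT$ with the given value on $V$ form a torsor under $N(\C)$. By the claim, we can modify $\varphi|_\sT$ so that $\kappa=0$. Extend it again to $\sG$ by Lemma \ref{extend}. Now the local system $\UU_1$ of $A$ is adapted.

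The local system $\UU_1$ of $X=A^k$ embeds into the sum of the pullbacks of that of $A$, and $\UU_n\simeq\Sym^n\UU_1$. So all $\UU_n$ on $X$ are adapted. Lemmas \ref{universal}, \ref{quasi} and \ref{formal}(3) give (2).

\subsubsection{(3) implies (1)}
We verify \eqref{MT}. Let $\xi\in V^{\otimes k}(-m)$ be a nonzero Tate class, with $k=2m>0$. Put $X=A^k$ and $H=V^{\oplus k}$. View $V^{\otimes k}$ as the multilinear part of $\Sym^kH$. Then $\xi$ defines a subobject $\Sigma\subset\Sym^kH$ in $\sG$, with $\Sigma\simeq\Qp(m)$. It is a constant local subsystem of the local system $\UU_k$ of $X$. Put
$$\LL=\UU_k/\Sigma.$$
A unipotent complex local system on $X$ is a module over $\Sym H_1(X(\C),\C)$, through the logarithms of the monodromy. The annihilator of this module depends only on the isomorphism class of the local system. By Lemma \ref{log}, the annihilators of $B(\LL)$ and $R(\LL)$ are
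$$\omega_B(\Sigma)\oplus\Sym^{>k}\qquad\text{and}\qquad
(\Sym^k\Pi_X)^{-1}\big(\omega_{\dR}(\Sigma)\big)\oplus\Sym^{>k}.$$
By (3), they are equal. Now $\omega_{\dR}(\Sigma)$ lies in $\Fil^{-m}$, and $\Pi_X$ identifies the filtrations. Hence $\iota(\xi)\in\Fil^0$ in the Hodge structure $H_1(A(\C),\Q)^{\otimes k}(-m)$. This holds for every $\iota$, so Lemma \ref{rational} applies. \qed

\section{Tate classes and Lefschetz pencils}

\subsection{The local system of a primitive Tate class}

\begin{num}\label{pencil}
Let $Y$ be a connected smooth projective variety of dimension $2m\geq2$. Choose a Lefschetz pencil in a sufficiently large multiple of the polarization. Let $f:\mathscr Y\to U$ be its restriction to an affine open subset $U\subset\mathbb P^1$ over which it is smooth. Then $R^{2m-1}f_*\Q(m)$ is the direct sum of a constant local system and of the vanishing cohomology $\VV$. We use the following classical facts.
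\begin{enumerate}
\item The local system $\VV$ is nonzero, symplectic and absolutely irreducible, and its local monodromies are unipotent (\cite{Ka}, \cite[\S5]{De1}). In particular it has no nonzero invariants or coinvariants.
\item The Leray spectral sequence gives an injection
$$\nu:H^{2m}_{\mathrm{prim}}(Y,\Q(m))\hookrightarrow H^1(U,\VV),$$
which is Galois equivariant after tensoring with $\Qp$ \cite[\S5]{Ka}.
\item The target of $\nu$ has a mixed Hodge structure, and $\nu$ is a morphism of mixed Hodge structures \cite[\S\S13--15]{Zu}. The Hodge filtration comes from the logarithmic de Rham complex of Deligne's extension, filtered by the subbundles that extend the Hodge bundles.
\end{enumerate}
Write $\VV_p$ for the corresponding $p$-adic local system on a model $U_E$.
\end{num}

\begin{lemma}\label{extension}
Let $\xi\in H^{2m}_{\mathrm{prim}}(Y,\Qp(m))$ be a nonzero Tate class. There is an exact sequence
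$$0\to\VV_p\to\LL_\xi\to\Qp\to0$$
in $\Loc(U)$ whose class in $H^1(U,\VV_p)$ is $\nu(\xi)$.
\end{lemma}
\begin{proof}
Since $H^0(U,\VV_p)=0$, the Hochschild--Serre spectral sequence gives
$$H^1(U_E,\VV_p)=H^1(U,\VV_p)^{\operatorname{Gal}(\Qb/E)}.$$
So the extension exists on $U_E$ for large $E$. We must show that it is geometric.

Let $x\in U(\Qb)$. The relative cohomology group $H^1(U,x;\VV_p)$ is the space of cocycles of the geometric fundamental group with values in $\VV_{p,x}$. The map
$$\LL_{\xi,x}\to H^1(U,x;\VV_p),\qquad v\mapsto(\gamma\mapsto\gamma v-v),$$
is Galois equivariant. It is injective, because $\nu(\xi)\neq0$ implies that $\LL_\xi$ has no nonzero geometric invariants. The cohomology of the pair $(U,x)$ with coefficients in a local system is concentrated in degree $1$. Therefore $H^1(U,x;\VV_p)$ is a direct summand of $H^{2m}(\mathscr Y,\mathscr Y_x;\Qp(m))$, which lies in $\sG$ by \ref{recall}.
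\end{proof}

\begin{proposition}\label{hodge}
If $B(\LL_\xi)\simeq R(\LL_\xi)$, then $\iota(\xi)\in\Fil^0H^{2m}(Y(\C),\C(m))$.
\end{proposition}
\begin{proof}
By \ref{recall}(3), $D(\VV_p)$ is a filtered direct summand of the twisted Gauss--Manin connection. Its complement is a trivial connection whose rank is that of the constant part. By \ref{pencil}(1), $D(\VV_p)$ is therefore the vanishing part, with its Hodge filtration. So both $B(\LL_\xi)$ and $R(\LL_\xi)$ are extensions of $\C$ by $\VV_\C$.

An isomorphism between them preserves $\VV_\C$, since $\VV_\C$ has no coinvariants. It acts on $\VV_\C$ by a nonzero scalar, by Schur's lemma. Hence the two maps
$$H^1(U,\VV_\C)\to H^1(U,B(\LL_\xi)),\qquad H^1(U,\VV_\C)\to H^1(U,R(\LL_\xi))$$
have the same kernel. The first kernel is spanned by $\nu(\iota(\xi))$.

The connections are regular, so the second kernel is the base change by $\iota$ of
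$$\ker\big(H^1_{\dR}(U_{\Qpb},D(\VV_p))\to H^1_{\dR}(U_{\Qpb},D(\LL_\xi))\big).$$
By \ref{recall}(2), this is $D(\Qp\cdot\nu(\xi))$. It is contained in $\Fil^0$, because $\nu(\xi)$ is a Tate class. Any filtration of Deligne's extension which restricts to the Hodge filtration on $U$ is contained in the filtration by subbundles of \ref{pencil}(3). We conclude that $\nu(\iota(\xi))$ lies in $\Fil^0$ of the mixed Hodge structure $H^1(U,\VV)$. The morphism $\nu$ is injective and strict, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem C}
Let $\xi\in H^{2m}(Y,\Qp(m))$ be a Tate class. We may assume that $Y$ is connected, and we argue by induction on $m$. The case $m=0$ is clear.

If $2m>\dim Y$, the Hard Lefschetz Theorem reduces us to a smaller $m$. If $2m<\dim Y$, restriction to a smooth linear section of dimension $2m$ is an injective morphism of Hodge structures, and it is Galois equivariant. So we may assume that $\dim Y=2m$.

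Write $\xi=\xi_0+L\xi_1$, where $L$ is the hyperplane class and $\xi_0$ is primitive. Both $\xi_0$ and $\xi_1$ are Tate classes, and the induction hypothesis applies to $\xi_1$. If $\xi_0\neq0$, apply the weak form to $\LL_{\xi_0}$. Proposition \ref{hodge} gives $\iota(\xi_0)\in\Fil^0$ for every $\iota$. By Lemma \ref{rational}, $\xi_0$ is a $\Qp$-linear combination of Hodge classes.

For the last assertion, apply the first one to the powers of an abelian variety. This gives \eqref{MT}. \qed

\end{document}
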